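\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\bL}{\underline{L}}
\newcommand{\EC}{\mathit{EC}}

\begin{document}

\title{Factors of Multivariate Polynomials\\ via the Logarithmic Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"urgisser proved that, in characteristic zero, the approximative complexity
of a factor $g$ of a polynomial $f$ is polynomially bounded in the complexity
of $f$ and the degree $d$ of $g$, however large the multiplicity of $g$ may be.
We give a short proof of this theorem in which no root of $g$ occurs.
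A program for $f$ is run once in an algebra of dimension $d^2(d+1)$.
From $d$ coordinates of the logarithmic derivative of the result, Newton's
identities produce an approximation of $g$. The proof also improves the bound.
Up to logarithmic factors, the overhead drops from $d^5$ to $d^3$, and the term
depending on matrix multiplication disappears.
\end{abstract}

\section{Introduction}\label{se:intro}

A short computation can produce a polynomial $f$ of exponential degree.
Some factors of $f$ may then be hard to compute, but one expects the factors of
small degree to be easy. This matters when deciding is compared with computing:
an algorithm testing whether $g(x)=0$ need not evaluate $g$, and in general all
that can be extracted from it is a computation of some nonzero multiple of $g$.

B\"urgisser~\cite{bu04} confirmed the expectation for approximative
computations. The purpose of this paper is to give a simpler proof of his
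theorem. Throughout, $k$ is a field of characteristic zero and
$X=(X_1,\ldots,X_n)$.

\subsection{Factors and Their Multiplicities}

The {\em complexity} $L(f)$ of $f\in k[X]$ is the least number of additions,
subtractions and multiplications in a straight-line program that computes $f$
from the variables and from constants in $k$. The {\em exclusion complexity} of
$g$ is
$$
 \EC(g):=\min\{L(f)\mid f\in k[X],\ f\ne0,\ g\mid f\}.
$$
As in~\cite{bu04}, we let $M(d)$ be an upper bound on the complexity of
multiplying two univariate polynomials of degree $d$, and assume that $M$ is
nondecreasing with $M(d_1)+M(d_2)\le M(d_1+d_2)$. In particular $M(d)\ge d$.
Over $\RR$ or $\CC$ one can take $M(d)=O(d\log d)$.

Suppose that $f=g^eh$ with $g,h$ coprime and $d=\deg g$.
Kaltofen~\cite{ka86,ka87} bounded $L(g)$ by a polynomial in $L(f)$, $d$ and
$e$. The difficulty is that $e$ can be exponential in $L(f)$. The Factor
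Conjecture~\cite[Conj.~8.3]{bu00} asserts that $e$ can be dropped from the
bound. For the approximative complexity $\bL$, defined in
Section~\ref{se:approx}, B\"urgisser~\cite[Thm.~1.3]{bu04} proved
\begin{equation}\label{eq:old}
 \bL(g)\ \le\ O\big(M(d)M(d^4)\,\EC(g)+d^{2\gamma}M(d)^2\big),
\end{equation}
where $\gamma$ is such that $m\times m$ matrices can be multiplied with
$O(m^\gamma)$ operations. His proof passes to an extension of $k$ and
approximates a power series root of $g$ by Newton iteration on a perturbation
of $f$. It then recovers $g$ as the minimal polynomial of this root by solving a
linear system, and descends to $k$.

The simplest later proof known to us is due to Bhattacharjee, Kumar, Rai,
Ramanathan, Saptharishi and Saraf~\cite{bkrrss}, who obtain a bound polynomial
in $L(f)$ and $d$. They replace the iteration by Furstenberg's closed
formula~\cite{fu67} for a power series root, combined with an approximative
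form of interpolation. In this approach, too, one first computes roots over an
extension of $k$ and then assembles the factor from them. The short proof of
Kaltofen's closure theorem by Chou, Kumar and Solomon~\cite{cks} has a bound
depending on $\deg f$, so it does not cover the present situation.

\subsection{Main Result}

We prove the following.

\begin{theorem}\label{th:main}
Let $k$ be a field of characteristic zero and let $g\in k[X_1,\ldots,X_n]$
have degree $d\ge1$. Then
$$
 \bL(g)\ \le\ O\big(M(d^3)\,(\EC(g)+1)\big).
$$
\end{theorem}

This implies~(\ref{eq:old}). Indeed, $M(d^3)\le M(d^4)$, and the summand $1$
matters only if $\EC(g)=0$, in which case $g$ is a scalar multiple of a
variable. The theorem also implies the sharper bound for real and complex
hypersurfaces in~\cite[Remark~1.4(2)]{bu04}. The bound for graphs
in~\cite[Remark~1.4(1)]{bu04} comes from the same proof, see
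Corollary~\ref{cor:graph}.

The proof treats the factor as a whole. It therefore needs no field extension,
no implicit function theorem, no iteration or formula for roots, and no
recombination of roots. It rests on the product rule and a finite geometric
series. The only algorithms quoted are multiplication and division with
remainder of univariate polynomials. We make no claim about the Factor
Conjecture itself.

The ingredients have a history. Locating a factor by the poles of a
logarithmic derivative, and recovering it by Newton's identities, is a classical
method of numerical analysis, see Delves and Lyness~\cite{dl67}. In algebraic
complexity, Dutta, Saxena and Sinhababu~\cite{dss} used the logarithmic
derivative to cope with large multiplicities, and it also underlies the formula
used in~\cite{bkrrss}. Newton's identities play a central role in Andrews and
Wigderson~\cite{aw24}. Running a program on truncated power series goes back to
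Strassen~\cite{st73}, and computing modulo powers of a univariate restriction
$p$ of $g$ to Kaltofen~\cite{ka86,ka87}. Reduction modulo $p-\epsilon$ is used
for trailing coefficients in~\cite[Prop.~5.4]{bu04}. What we add is the
observation that, modulo $p^d-\epsilon$, a single logarithmic derivative
separates the entire factor from its cofactor (Proposition~\ref{pro:sep}).

Section~\ref{se:approx} recalls approximative complexity, and
Section~\ref{se:factors} proves Theorem~\ref{th:main}.
Section~\ref{se:appl}, which is not needed for that proof, contains two
refinements and the application to decision complexity.

\section{Approximative Complexity}\label{se:approx}

Let $K=k(\epsilon)$, and let $R\subseteq K$ be the local ring of rational
functions without a pole at $\epsilon=0$. We write $\tilde u=u+O(\epsilon)$ if
$\tilde u-u\in\epsilon R[X]$.

\begin{definition}[{\cite[Def.~2.1]{bu04}}]
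The {\em approximative complexity} $\bL(g)$ of $g\in k[X]$ is the minimum of
$L(\tilde g)$ over all $\tilde g=g+O(\epsilon)$, where $L$ is taken over the
field $K$.
\end{definition}

Thus all elements of $K$ are free constants, and intermediate results may have
poles at $\epsilon=0$. Since $\epsilon\mapsto0$ is a ring homomorphism
$R[X]\to k[X]$, changing the inputs of a program with constants in $k$ by
$O(\epsilon)$ changes its outputs by $O(\epsilon)$. In particular,
\begin{equation}\label{eq:prod}
 \bL(uv)\ \le\ \bL(u)+\bL(v)+1 .
\end{equation}

\section{Approximative Complexity of Factors}\label{se:factors}

Here is the idea. Let $f=g^eh$. We take a general line, with parameter $Y$, and
move it in the direction of the point $X$, with parameter $T$. This turns
$f,g,h$ into polynomials $F,G,H$ in $Y$ and $T$. With
$\theta:=T\,\partial/\partial T$ we have
$$
 \frac{\theta F}{F}\ =\ e\,\frac{\theta G}{G}+\frac{\theta H}{H},
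$$
so that the multiplicity has become a scalar. Expand up to order $T^d$, and let
$p(Y)$ be the restriction of $g$ to the line. The first summand is then a proper
fraction in $Y$ with denominator $p^d$, and the second has no pole at the zeros
of $p$. So we would like to multiply by $p^d$ and reduce modulo $p^d$, which
keeps the numerator of the first summand and kills the second. We cannot compute
in this way, because $F$ is not invertible modulo $p^d$. But it is invertible
modulo $p^d-\epsilon$, and there the second summand contributes only
$O(\epsilon)$.

\subsection{Preliminaries}\label{sse:prelim}

Until the proof of Theorem~\ref{th:main} at the end of this section, we fix
$f=g^eh\ne0$ with $e\ge1$, coprime $g,h\in k[X]$, and $d=\deg g\ge1$.

\begin{lemma}\label{le:line}
For every $b\in k^n$ there is $a\in k^n$ such that $g(a)\ne0$ and the
polynomials $g(a+Yb)$ and $h(a+Yb)$ are coprime in $k[Y]$.
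\end{lemma}

\begin{proof}
The substitution $X\mapsto X+Yb$ is an automorphism of $k[X,Y]$. Hence
$g(X+Yb)$ and $h(X+Yb)$ are coprime in $k[X,Y]$, and by Gauss's lemma also in
$k(X)[Y]$. Clearing denominators in a B\'ezout identity, we get
$u\,g(X+Yb)+v\,h(X+Yb)=r$ with $u,v\in k[X,Y]$ and $0\ne r\in k[X]$.
Choose $a$ with $r(a)g(a)\ne0$.
\end{proof}

Choose $b\in k^n$ at which the homogeneous part of degree $d$ of $g$ does not
vanish, and then $a$ according to the lemma. Let $F,G,H\in k[X][Y,T]$ arise from
$f,g,h$ by the substitution
\begin{equation}\label{eq:subst}
 X\ \mapsto\ a+Yb+T(X-a).
\end{equation}
Then $F=G^eH$. We put
$$
 p:=G(Y,0)=g(a+Yb),\qquad q:=H(Y,0)=h(a+Yb),\qquad W:=p-G .
$$
The polynomials $p,q$ lie in $k[Y]$, and $T$ divides $W$. By the choice of $b$,
both $G$ and $p$ have degree $d$ in $Y$, with the same leading coefficient.
The properties of $a$ and $b$ that we shall use are
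\begin{equation}\label{eq:cond}
 p(0)=g(a)\ne0,\qquad \gcd(p,q)=1,\qquad \deg_YW<\deg p .
\end{equation}

Let $N:=\deg p^d$, so that $N=d^2$. The computation will take place in the
algebra
$$
 A\ :=\ K[X][Y,T]\,/\,(p^d-\epsilon,\ T^{d+1}).
$$
It is a free $K[X]$-module with basis $Y^iT^j$ for $0\le i<N$, $0\le j\le d$.
To compute an element of $A$ means to compute its coordinates in this basis.
The elements whose coordinates lie in $R[X]$ form a subring $A_R$. It is the
image of $R[X][Y,T]$, because the leading coefficient of $p^d-\epsilon$ lies in
$k^\times$. The derivation $\theta$ maps the ideal $(p^d-\epsilon,T^{d+1})$ into
itself. So it acts on $A$ and on $A_R$, multiplying the coordinate at $Y^iT^j$
by $j$.

\begin{lemma}\label{le:arith}
An addition, subtraction or multiplication in $A$, or an application of
$\theta$, takes $O(M(Nd))$ operations on the coordinates.
\end{lemma}

\begin{proof}
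Only multiplication needs an argument. The substitution $T\mapsto Y^{2N}$
reduces the product of two representatives to a product of univariate
polynomials of degree less than $2N(d+1)\le4Nd$. Cutting each into four blocks,
we compute it with $O(M(Nd))$ operations. It remains to reduce the coefficients
of $T^0,\ldots,T^d$, which have degree at most $2N-2$ in $Y$, modulo the fixed
polynomial $p^d-\epsilon\in K[Y]$. Each such remainder takes $O(M(N))$
operations, none of them a division~\cite[\S9.1]{gg}. Finally,
$(d+1)M(N)\le2M(Nd)$.
\end{proof}

\subsection{Separation of the Factor}

The polynomial $G(0,T)=g(a+T(X-a))$ has the constant term $g(a)\in k^\times$.
We may therefore define $\sigma_j\in k[X]$ by
\begin{equation}\label{eq:sigma}
 \frac{\theta G(0,T)}{G(0,T)}\ =\ \sum_{j\ge1}\sigma_jT^j .
\end{equation}
The next proposition finds $\sigma_1,\ldots,\sigma_d$ from $F$.

\begin{proposition}\label{pro:sep}
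The element $F$ is a unit of $A$. For $1\le j\le d$, the coordinate of
$\epsilon\,\theta F/F$ at $Y^0T^j$ equals $e\,g(a)^d\sigma_j+O(\epsilon)$.
\end{proposition}

\begin{proof}
{\em The cofactor.} Write $uq+vp^d=1$ with $u,v\in k[Y]$. In the ring
$B:=R[Y]/(p^d-\epsilon)$ this reads $uq=1-\epsilon v$. Multiplication by
$1-\epsilon v$ on the free $R$-module $B$ has determinant $1+O(\epsilon)$, which
is a unit of $R$. Hence $q$ is a unit of $B$. Since $H\equiv q\bmod T$ and $T$
is nilpotent, $H$ is a unit of $A_R$. Therefore $\theta H/H\in A_R$.

{\em The factor.} Consider the polynomial
$$
 P\ :=\ \theta G\cdot\sum_{i=0}^{d-1}p^{\,d-1-i}\,W^i\ \in\ k[X][Y,T].
$$
As $\theta G=-\theta W$, condition~(\ref{eq:cond}) gives
$\deg_YP<d\deg p=N$. So the coordinates of $P$ in $A$ are simply its
coefficients at the monomials $Y^iT^j$ with $j\le d$. Since $G=p-W$, and $T$
divides both $W$ and $\theta G$, we have
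\begin{equation}\label{eq:key}
 G\,P\ =\ \theta G\cdot(p^d-W^d)\ \equiv\ p^d\,\theta G \pmod{T^{d+1}} .
\end{equation}
We use this congruence twice. First, setting $Y=0$ shows that the coordinate of
$P$ at $Y^0T^j$ is $g(a)^d\sigma_j$. Second, in $A$ we have $p^d=\epsilon$.
So $p$ is a unit of $A$, hence so is $G\equiv p\bmod T$,
and~(\ref{eq:key}) says that $\epsilon\,\theta G/G=P$.

{\em The product.} It follows that $F=G^eH$ is a unit of $A$, and that
$$
 \epsilon\,\frac{\theta F}{F}
 \ =\ e\,\epsilon\,\frac{\theta G}{G}+\epsilon\,\frac{\theta H}{H}
 \ \in\ e\,P+\epsilon A_R .
$$
Now compare the coordinates at $Y^0T^j$.
\end{proof}

\begin{example}
Let $n=1$, $g=X$, $h=1+X$ and $a=b=1$. Then $p=1+Y$, so $Y=\epsilon-1$ and
$T^2=0$ in $A$. We get $G=\epsilon+(X-1)T$ and $H=1+\epsilon+(X-1)T$, whence
$$
 \epsilon\,\frac{\theta F}{F}\ =\ \Big(e+\frac{\epsilon}{1+\epsilon}\Big)(X-1)\,T .
$$
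The limit is $e\,\sigma_1T$ with $\sigma_1=X-1$. Note that $1/F$ has a pole of
order $e+1$ at $\epsilon=0$. This causes no cost, since powers of $\epsilon$ are
constants.
\end{example}

\subsection{Reconstruction of the Factor}

\begin{proposition}\label{pro:cost}
We have $\bL(g)\le O\big(M(Nd)\,(L(f)+1)\big)$.
\end{proposition}

\begin{proof}
Put $s:=L(f)$, and note that $d\le\deg f\le2^s$. We proceed in three steps.

1. Run an optimal program for $f$ in $A$, on the inputs~(\ref{eq:subst}).
The program reads at most $2s+1$ variables, and for each of them the only
nonconstant coordinate of the input is $X_i-a_i$. We obtain $F$ after $s$
operations in $A$.

2. The element $F_0:=p^eq$ is a unit of $A$ that does not involve $X$. So the
coordinates of $F_0^{-1}$ are constants in $K$. The element $U:=1-F_0^{-1}F$ is
divisible by $T$, so $U^{2^{s+1}}=0$ and
$$
 F^{-1}\ =\ F_0^{-1}\,(1+U)(1+U^2)(1+U^4)\cdots(1+U^{2^s}).
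$$
Thus $O(s+1)$ further operations in $A$ yield $\epsilon\,\theta F/F$. We
multiply its coordinates at $Y^0T^j$ by the constant $1/(e\,g(a)^d)$. By
Proposition~\ref{pro:sep}, this gives $\sigma_j+O(\epsilon)$ for $1\le j\le d$.

3. Write $G(0,T)=\sum_{j=0}^dg_jT^j$. Multiplying~(\ref{eq:sigma}) by $G(0,T)$
and comparing coefficients gives Newton's identities, and setting $T=1$ in
$G(0,T)$ gives $g$:
$$
 g_0=g(a),\qquad g_j=\frac1j\sum_{i=1}^j\sigma_i\,g_{j-i}\quad(1\le j\le d),
 \qquad g=g_0+\cdots+g_d .
$$
This is a program of length $O(d^2)$, with constants in $k$, that computes $g$
from $\sigma_1,\ldots,\sigma_d$. Applied to the results of step~2, it computes
$g+O(\epsilon)$.

By Lemma~\ref{le:arith}, the first two steps cost $O(M(Nd)(s+1))$. This
dominates the third step, as $d^2\le Nd\le M(Nd)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ be a nonzero multiple of $g$ with $L(f)=\EC(g)$. Write
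$g=\pi_1\cdots\pi_r$ with irreducible, not necessarily distinct, polynomials
$\pi_i\in k[X]$ of degree $d_i$. For each $i$ we have $f=\pi_i^{e_i}h_i$ with
$e_i\ge1$ and $h_i$ coprime to $\pi_i$. Proposition~\ref{pro:cost}, with
$N=d_i^2$, gives $\bL(\pi_i)\le O(M(d_i^3)(L(f)+1))$. The theorem follows
from~(\ref{eq:prod}), since $r\le d$ and $\sum_iM(d_i^3)\le M(d^3)$.
\end{proof}

\section{Refinements and Applications}\label{se:appl}

The proofs of Lemma~\ref{le:arith} and Propositions~\ref{pro:sep}
and~\ref{pro:cost} use only the conditions~(\ref{eq:cond}) and the definition
$N=d\deg p$. For a graph, a better choice of the line makes $N$ smaller.

\begin{corollary}\label{cor:graph}
If $g=X_n-\varphi(X_1,\ldots,X_{n-1})$ has degree $d$, then
$\bL(g)\le O\big(M(d^2)(\EC(g)+1)\big)$.
\end{corollary}

\begin{proof}
As $g$ is irreducible, an optimal multiple has the form $f=g^eh$ with $g,h$
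coprime. Take $b=(0,\ldots,0,1)$, and take $a$ from Lemma~\ref{le:line}. Then
$\deg p=1$ and $W$ does not involve $Y$. So~(\ref{eq:cond}) holds, and
Proposition~\ref{pro:cost} applies with $N=d$.
\end{proof}

The multiple $f$ may itself be given only approximatively.

\begin{corollary}
If $g$ has degree $d\ge1$ and divides $f\ne0$, then
$\bL(g)\le O\big(M(d^3)(\bL(f)+1)\big)$.
\end{corollary}

\begin{proof}
As in the proof of Theorem~\ref{th:main}, we may assume the situation of
Section~\ref{sse:prelim}. Let $\tilde f=f+O(\epsilon)$ be computed by a program
of length $s=\bL(f)$. Then $d\le\deg\tilde f\le2^s$. Replacing $\epsilon$ by
$\epsilon^{2e+1}$ in the constants of this program, we may assume that
$\tilde f\in f+\epsilon^{2e+1}R[X]$. Let $\tilde F\in A_R$ be the image of
$\tilde f$ under~(\ref{eq:subst}).

In $A_R$, the element $G=p-W$ divides $p^{d+1}-W^{d+1}=p^{d+1}$, and hence
divides $p^{2d}=\epsilon^2$. It follows that $\tilde F=G^e\tilde H$ with
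$\tilde H\in H+\epsilon A_R$. Modulo $T$, the element $\tilde H$ equals
$\tilde f(a+Yb)/p^e$. This does not involve $X$, so it lies in $q+\epsilon B$.
The determinant argument in Proposition~\ref{pro:sep} therefore shows that
$\tilde H$ is a unit of $A_R$. The proofs of Propositions~\ref{pro:sep}
and~\ref{pro:cost} now apply with $\tilde F$, $\tilde H$ and $\tilde f(a+Yb)$ in
place of $F$, $H$ and $F_0$.
\end{proof}

Finally, let $C(g)$ be the least number of operations and tests with which an
algebraic computation tree decides whether $g(x)=0$. It is known that
$\EC(g)\le C(g)$ if $g$ is the irreducible generator of a hypersurface in
$\RR^n$ or $\CC^n$, see~\cite[Lemma~1.1]{bu04}. Together with
Theorem~\ref{th:main}, this gives the following sharpening
of~\cite[Cor.~4.1]{bu04}.

\begin{corollary}
If $g$ is the irreducible generator of a hypersurface of degree $d$ in $\RR^n$
or $\CC^n$, then $\bL(g)\le O\big(M(d^3)(C(g)+1)\big)$.
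\end{corollary}

\end{document}
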